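\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sublem}[equation]{Lemma}
\newtheorem{subcor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fU}{\mathfrak U}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ext}{Ext}

\begin{document}

\title[Semicontinuity of the geometric genus]{Semicontinuity of the geometric genus of surface singularities in arbitrary characteristic}
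\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric genus is shown to be upper semicontinuous in every flat family of normal surfaces over a noetherian scheme. This extends to positive and mixed characteristic a theorem proved by Elkik in characteristic zero. In the presence of a finite group action, the inequality holds on each summand cut out by an idempotent with $p$-adic integer coefficients. On a single eigenspace it can fail, in every characteristic $p>0$, so the classical argument cannot be carried over. The proof counts the parameters of algebraizable line bundles on the formal neighborhood of the punctured special fiber.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The geometric genus is the basic cohomological invariant of a normal surface singularity. If $A$ is the local ring of the singularity and $Z\to\spec A$ is a resolution, then
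\[
p_g(A):=\operatorname{length}H^1(Z,\CO_Z).
\]
This number has two interpretations. By duality, it counts the conditions that a two-form must satisfy in order to be regular on $Z$. It is also the number of parameters on which divisor classes of $A$ depend, that is, the dimension of the local Picard group \cite{Mu1}, \cite{SGA2}, \cite{Bo}.

Suppose that the singularity is the special fiber of a flat family, and that it breaks up into singular points $x_1,\dots,x_n$ on the geometric generic fiber. In characteristic zero, Elkik \cite{El} proved in 1978 that
\[
p_g(x_1)+\dots+p_g(x_n)\le p_g(A).\tag{$*$}
\]
The proof uses the first interpretation. Grauert--Riemenschneider vanishing, applied to a resolution of the three-dimensional total space, allows one to lift regular forms from the resolved special fiber.

That vanishing theorem fails in positive characteristic. Other methods give deformation theorems for $F$-rational singularities, in equal characteristic \cite{HH} and in mixed characteristic \cite{MS}, for strongly $F$-regular surface singularities \cite{ST}, and for cyclic quotient singularities \cite{Pf}. For surfaces, all these results concern singularities of genus zero. Whether $(*)$ holds for arbitrary normal surface singularities has, to our knowledge, remained open, both in positive and in mixed characteristic.

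We prove that it does. The local statement is Theorem~\ref{local}. Its global form, Theorem~\ref{global}, says that \emph{the geometric genus is upper semicontinuous in every flat family of normal surfaces over a noetherian scheme.} There is no restriction on the characteristic, on the ramification of the base, or on the singularities.

The result is sharp in the following sense. If a finite group $G$ acts on the family, then the argument in characteristic zero gives $(*)$ for each isotypic component. In residue characteristic $p$ we obtain it for the summands defined by idempotents of $\ZZ_p[G]$. For a cyclic group of order prime to $p$, these are the sums of eigenspaces over Frobenius orbits of characters. In section~\ref{example} we exhibit, for each $p$, a family in which one eigenspace violates the inequality by $\binom p2$, and its Frobenius conjugate compensates exactly. In particular, regular forms need not lift.

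Our proof uses the second interpretation of the genus. In characteristic $p$, the dimension of a Picard group can behave well when its tangent space does not; for projective surfaces this is familiar from \cite[Lecture 27]{Mu2}. Local Picard groups of surfaces have infinite-dimensional tangent spaces, so the usual theorem on dimensions of fibers is not directly available. We work with line bundles on the formal neighborhood of the punctured special fiber, as in the local Lefschetz theory of \cite{SGA2}. As in \cite{Ko}, we keep track of the length of the cokernel of restriction of sections to the special fiber.

In section~\ref{bundles} the bundles for which this length is bounded are parametrized by a noetherian local ring. The parametrization is redundant. The main step, in section~\ref{count}, is a maximum principle which shows that nevertheless these bundles depend on at most $p_g(A)$ parameters. In section~\ref{realization} we construct a family of such bundles whose number of parameters is the left side of $(*)$. Resolution of singularities and vanishing theorems are used only in dimension two.

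\section{Review of the geometric genus}\label{review}

\begin{para}\label{genus}
Let $X$ be an excellent normal integral scheme of dimension two. A \emph{modification} of $X$ is a proper birational map $Z\to X$ with $Z$ normal and integral. It is a \emph{resolution} if $Z$ is regular. There is a resolution which is the blow-up of an ideal whose zero set is the singular locus of $X$ \cite{Li2}. Further blow-ups turn the support of any given divisor into one with regular components and normal crossings.

If $X$ is regular, then $R^1\pi_*\CO_Z=0$ for every modification $\pi\colon Z\to X$ \cite[Proposition 1.2]{Li1}. So for general affine $X$, the Leray spectral sequence shows that $H^1(Z,\CO_Z)$ is the same for all resolutions $Z$, and that it contains the corresponding group of any modification. We denote it by $N(X)$. It is a module of finite length, supported at the singular points, on which the automorphisms of $X$ act. For a local ring $A$, the length of $N(\spec A)$ is $p_g(A)$.
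\end{para}

\begin{para}\label{vanishing}
Let $A$ be an excellent normal local ring of dimension two, and let $Z\to\spec A$ be a modification with closed fiber $E$. Then
\[
H^1_E(Z,\CO_Z)=0.
\]
Dually, $H^1(Z,\omega_Z)=0$ when $A$ has a dualizing module. See \cite[Theorems 2.3 and 2.4]{Li2}. In particular, the restriction map $H^1(Z,\CO_Z)\to H^1(Z\setminus E,\CO_Z)$ is injective.
\end{para}

\begin{para}\label{standard}
The following standard facts will also be needed.

(a) If a ring is $\varpi$-adically complete and $M$ is a $\varpi$-adically separated module over it, then finitely many elements that generate $M/\varpi M$ generate $M$ \cite[Theorem 8.4]{Ma}.

(b) Let $h$ be a nonunit in a noetherian local ring $A$. Then $A[1/h]$ is a Jacobson ring, and each of its maximal ideals comes from a prime $\fq$ with $\dim A/\fq=1$.

(c) A noetherian local ring is normal if its quotient by a regular sequence is normal.

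(d) If $A$ is an excellent local ring, then $A\to\widehat A$ and $A\to A[[s]]$ are regular homomorphisms. Hence base change along either of them preserves regularity of $A$-schemes of finite type.
\end{para}

\section{The underlying setup}\label{setup}

\begin{para}\label{data}
Fix a complete discrete valuation ring $V$, with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. Let $R$ be a complete noetherian local flat $V$-algebra with residue field $k$, such that $R_0:=R/tR$ is normal of dimension two. Then $R$ is a normal Cohen--Macaulay domain of dimension three. Set
\[
X:=\spec R,\qquad X_0:=\spec R_0,\qquad X_K:=\spec R[1/t],
\]
and let $U_0$ be the punctured spectrum of $R_0$.

The residue fields at closed points of $X_K$ are finite over $K$. So $N(X_K)$ is a finite-dimensional $K$-vector space, and $N(X_0)$ is a finite-dimensional $k$-vector space.
\end{para}

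\begin{para}\label{group}
Let $G$ be a finite group acting on the $V$-algebra $R$. If $k$ has characteristic $p>0$, let $e\in\ZZ_p[G]$ be an idempotent. It acts on $N(X_K)$ and $N(X_0)$ through the natural map $\ZZ_p\to V$. If $k$ has characteristic zero, take $G$ trivial and $e=1$.
\end{para}

\begin{thm}\label{local}
With the preceding notation,
\[
\dim_K eN(X_K)\le\dim_k eN(X_0).
\]
In particular, with $\fq$ ranging over the closed points of $X_K$,
\[
\sum_{\fq}\,[\kappa(\fq):K]\;p_g(R_\fq)\le p_g(R_0).
\]
\end{thm}

The proof occupies sections \ref{bundles}--\ref{realization}. We may, and do, assume that $X_K$ is singular.

\begin{para}
We first choose suitable parameters.

\begin{sublem}\label{parameters}
There is a system of parameters $t,x,y$ of $R$ such that the normalized blow-up $Y\to X$ of the ideal $(x,y)$ satisfies
\[
H^1(Y,\CO_Y)\otimes_VK=N(X_K).
\]
\end{sublem}

\begin{proof}
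Let $\fa\subset R[1/t]$ be an ideal whose zero set is the singular locus of $X_K$ and whose blow-up is a resolution. At each singular point the residue field is infinite, so $\fa$ has a reduction generated by two elements. Whether two elements generate a reduction depends only on their classes modulo $\fa^2$. So the Chinese remainder theorem gives $f_1,f_2\in\fa$ which generate a reduction at every singular point. After multiplication by a power of $t$, they lie in $R$.

The ring $R/(\fa\cap R)$ is one-dimensional and has no $t$-torsion. Hence there are $x_0,y_0\in\fa\cap R$ such that $t,x_0,y_0$ is a system of parameters. Put
\[
x:=x_0^2+tf_1,\qquad y:=y_0^2+tf_2.
\]
Then $t,x,y$ is a system of parameters, and $(x,y)$ is a reduction of $\fa$ at every singular point of $X_K$. So $Y$ is a resolution over the local rings of those points. The regular points of $X_K$ contribute nothing, by \ref{genus}.
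\end{proof}

Fix such $x$, $y$ and $Y$. The ring $R$ is finite and free over $V[[x,y]]$. Fix a basis $\beta_1,\dots,\beta_\nu$.
\end{para}

\section{Parametrizing formal line bundles}\label{bundles}

\begin{para}\label{functor}
Let $\CC$ be the category of complete noetherian local $V$-algebras $(A,\fm_A)$ with $t\in\fm_A$, and local $V$-homomorphisms. \emph{The residue field of $A$ may be any extension of $k$.} For $A\in\CC$ set
\[
R_A:=\varprojlim_n\, R/\fm_R^n\otimes_VA/\fm_A^n=\bigoplus_l A[[x,y]]\,\beta_l\,.
\]
This is a complete noetherian local ring, flat over $A$. Let $\fU_A$ be the $\fm_A$-adic formal completion of its punctured spectrum. Let $\CG(A)$ be the group of isomorphism classes of invertible sheaves on $\fU_A$ that are trivial modulo $\fm_A$.

These definitions do not depend on $x$ and $y$. So $G$ acts on the functor $\CG$.
\end{para}

\begin{para}\label{series}
Let $E^x_A$, $E^y_A$ and $E_A$ be the $\fm_A$-adic completions of $R_A[1/x]$, $R_A[1/y]$ and $R_A[1/xy]$. They are the rings of two affine charts covering $\fU_A$, and of the intersection of these charts. The elements of $E_A$ are the series
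\[
\sum_{i,j\in\ZZ}\ \sum_l a_{ijl}\,x^iy^j\beta_l\qquad(a_{ijl}\in A)
\]
in which, modulo each power of $\fm_A$, the exponents are bounded below. Congruences modulo ideals of $A$ can be checked on coefficients.

Sorting terms by the signs of $i$ and $j$ gives an $A$-linear decomposition
\[
E_A=R_A\oplus E_A^{-+}\oplus E_A^{+-}\oplus H_A.
\]
Here $+$ stands for an exponent $\ge0$, and $H_A:=E_A^{--}$. We have
\[
E_A^x=R_A\oplus E_A^{-+},\qquad E_A^y=R_A\oplus E_A^{+-},\qquad H^1(\fU_A,\CO)=H_A.
\]
The projections to the last two summands are written $[\ ]^{+-}$ and $[\ ]^{--}$. The functions $a_{ijl}$ with $i,j<0$ will be called the \emph{coordinates} on $H_A$.

\begin{sublem}\label{normalform}
For $\xi\in H_A$ with $\xi\equiv0\pmod{\fm_A}$, let $L_\xi$ be the invertible sheaf with transition function $1+\xi$. Every element of $\CG(A)$ is the class of exactly one $L_\xi$.
\end{sublem}

\begin{proof}
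A trivialization modulo $\fm_A$ lifts to each affine chart. So any element of $\CG(A)$ has a transition function $u\equiv1\pmod{\fm_A}$. Suppose that
\[
u\equiv u_xu_y(1+\xi)\pmod{\fm_A^n},
\]
with $u_x\in E^x_A$, $u_y\in E^y_A$ and $\xi\in H_A$, all three factors being $\equiv1\pmod{\fm_A}$. Split the difference of the two sides according to $E_A=E_A^x\oplus E_A^{+-}\oplus H_A$, and add the three parts to the respective factors. The congruence then holds modulo $\fm_A^{n+1}$. Passing to the limit proves existence.

For uniqueness, suppose that $1+\xi=u_xu_y(1+\xi')$ with units $u_x\in E_A^x$, $u_y\in E_A^y$, and that $\xi\equiv\xi'\pmod{\fm_A^n}$. Modulo $\fm_A^n$ we have $u_x=u_y^{-1}$, and so this element comes from a unit of $R_A=E^x_A\cap E^y_A$. Adjusting by that unit, we may assume $u_x\equiv u_y\equiv1\pmod{\fm_A^n}$. Then
\[
\xi-\xi'\equiv(u_x-1)+(u_y-1)\pmod{\fm_A^{n+1}}.
\]
Applying $[\ ]^{--}$ gives $\xi\equiv\xi'\pmod{\fm_A^{n+1}}$.
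\end{proof}

We identify $\xi$ with the class of $L_\xi$. A map $\theta\colon A\to A'$ in $\CC$ then acts by applying $\theta$ to the coordinates.

By the lemma, $\CG(A)=\varprojlim\CG(A/\fm_A^n)$. In residue characteristic $p$, each $\CG(A/\fm_A^n)$ is killed by a power of $p$, since this is so for the transition functions. Hence $\CG(A)$ is a $\ZZ_p[G]$-module, functorially in $A$. We write $e*\xi$ for the image of $\xi$ under $e$.

If $\fb\subset A$ is an ideal of square zero, then on the classes $\xi\equiv0\pmod\fb$ the group law is addition. On these classes the action of $e$ is the linear one on $H^1(\fU_A,\fb\CO)\subset H_A$.
\end{para}

\begin{para}\label{sections}
The $R_A$-module of global sections of $L_\xi$ is
\[
M_\xi=\{(a,b)\in E^x_A\times E^y_A\mid a=(1+\xi)b\}.
\]
Write $b=r+b'$ with $r\in R_A$ and $b'\in E_A^{+-}$, and put $T(b):=[\xi b]^{+-}$. The condition $(1+\xi)b\in E^x_A$ means that
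\[
b'+T(b)=0\qquad\text{and}\qquad[\xi b]^{--}=0.
\]
For given $r$, the first equation has the unique solution $b=\sum_{n\ge0}(-T)^n(r)$. Thus $(a,b)\mapsto r$ identifies $M_\xi$, as an $A$-module, with the kernel of the $A$-linear map
\begin{equation}\label{obstruction}
o_\xi\colon R_A\to H_A,\qquad o_\xi(r):=\sum_{n\ge0}\,[\xi\cdot(-T)^n(r)]^{--}.
\end{equation}
The formation of $o_\xi$ commutes with maps in $\CC$. Modulo any power of $\fm_A$, the sum \eqref{obstruction} is finite and lowers exponents by a bounded amount. So $o_\xi$ is continuous, for the maximal-ideal topology on $R_A$ and the $\fm_A$-adic topology on $H_A$.

We say that $\xi$ has \emph{rank} $\le c$ if all minors of size $c+1$ vanish in the infinite matrix formed by the coordinates of the elements $o_\xi(x^iy^j\beta_l)$, $i,j\ge0$.

Suppose that $\xi\equiv0\pmod\fb$ for an ideal $\fb\subset\fm_A$. Then every section satisfies $a\equiv b\equiv r\pmod\fb$. So reduction gives an $R_A$-linear map $M_\xi\to R_{A/\fb}$. Its image is an ideal, denoted by
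\[
I(\xi,\fb)\subset R_{A/\fb}.
\]
Set $I(\xi):=I(\xi,\fm_A)$. This ideal can be computed with any trivialization of $L_\xi$ modulo $\fm_A$.

\begin{sublem}\label{rank}
Let $A\in\CC$ be a discrete valuation ring. Then $\xi\in\CG(A)$ has rank $\le c$ if and only if $I(\xi)$ has colength $\le c$.
\end{sublem}

\begin{proof}
Let $\varpi$ be a uniformizer and $W$ the image of $o_\xi$. By continuity, $\xi$ has rank $\le c$ if and only if the $A$-module $W$ has rank $\le c$. Moreover
\[
W/\varpi W\cong R_{A/\varpi A}/I(\xi).
\]
Since $W$ is torsion-free, elements that are independent modulo $\varpi$ are independent. Since $W$ is separated, \ref{standard}(a) gives the converse inequality.
\end{proof}
\end{para}

\begin{prop}\label{versal}
For each $m\ge1$ there are a ring $D_m\in\CC$ with residue field $k$, and a class $\xi_m\in\CG(D_m)$, with the following properties.

\textup{(i)} The ideal $I(\xi_m)$ contains $x^m$ and $y^m$.

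\textup{(ii)} Let $A\in\CC$, let $\fb\subset\fm_A$ be an ideal containing $t$, and let $\xi\in\CG(A)$. Suppose that $\xi\equiv0\pmod\fb$ and that $x^m,y^m\in I(\xi,\fb)$. Then $\xi=\theta(\xi_m)$ for some $\theta\colon D_m\to A$ that maps the maximal ideal of $D_m$ into $\fb$.
\end{prop}

\begin{proof}
Let $Q_A\subset R_A$ be the $A$-span of the $x^iy^j\beta_l$ with $0\le i,j<m$. Under the hypotheses of (ii),
\[
R_A=\ker o_\xi+Q_A+\fb R_A.
\]
By successive approximation, $\fb R_A\subset\ker o_\xi+\fb Q_A$. Now $\ker o_\xi$ contains elements congruent to $x^m$ and to $y^m$ modulo $\fb$. It follows that there are $q,q'\in\fb Q_A$ with
\begin{equation}\label{equations}
o_\xi(x^m+q)=0,\qquad o_\xi(y^m+q')=0.
\end{equation}

Let $\xi^\flat$ be the sum of the terms of $\xi$ with $-m\le i,j<0$. Define a linear map $S\colon H_A\times H_A\to H_A$ by
\[
S(\eta,\eta')_{ijl}:=
\begin{cases}
\eta_{i+m,\,j,\,l}&\text{if } i<-m,\\
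\eta'_{i,\,j+m,\,l}&\text{if } i\ge-m\text{ and }j<-m,\\
0&\text{otherwise.}
\end{cases}
\]
Then $S([x^m\xi]^{--},[y^m\xi]^{--})=\xi-\xi^\flat$. So \eqref{equations} implies
\begin{equation}\label{fixedpoint}
\xi=\xi^\flat+S\big([x^m\xi]^{--}-o_\xi(x^m+q),\ [y^m\xi]^{--}-o_\xi(y^m+q')\big).
\end{equation}

Regard $\xi^\flat$, $q$ and $q'$ as given, with coefficients in $\fm_A$. By \eqref{obstruction}, each argument of $S$ in \eqref{fixedpoint} is a sum of multilinear terms with at least two factors taken from $\xi,q,q'$. Hence a change of $\xi$ that is $\equiv0\pmod{\fm_A^n}$ produces a change of the right side that is $\equiv0\pmod{\fm_A^{n+1}}$. Therefore \eqref{fixedpoint} has exactly one solution $\xi\equiv0\pmod{\fm_A}$, and this solution is compatible with maps in $\CC$.

Let $\Lambda$ be the power series ring over $V$ whose $3\nu m^2$ variables are the coefficients of $\xi^\flat$, $q$ and $q'$. Solve \eqref{fixedpoint} over $\Lambda$. Let $D_m$ be the quotient of $\Lambda$ by the coordinates of the two left sides in \eqref{equations}, and let $\xi_m$ be the image of the solution. Then (i) holds by \eqref{equations}. For (ii), send the variables to the coefficients of the $\xi^\flat,q,q'$ found above, all of which lie in $\fb$.
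\end{proof}

\begin{para}
Over a regular base, the sheaves just parametrized come from divisor classes.

\begin{sublem}\label{algebraize}
Let $A\in\CC$ be regular of dimension one or two, with residue field $k$. Let $\varpi\in\fm_A\setminus\fm_A^2$ be such that $t\in\varpi A$. Let $\xi\in\CG(A)$ satisfy $\xi\equiv0\pmod\varpi$, and $x^m,y^m\in I(\xi)$ for some $m\ge1$. Then:

\textup{(i)} $M_\xi$ is a finitely generated reflexive $R_A$-module of rank one. It is invertible at the points of $U_0$, and it induces $L_\xi$ on $\fU_A$.

\textup{(ii)} $I(\xi,\varpi A)$ contains a power of the ideal $(x,y)$.
\end{sublem}

\begin{proof}
Write $M:=M_\xi$ and $I:=I(\xi,\varpi A)$. By \ref{standard}(c), $R_A$ is a normal domain. The ring $R_A/\varpi R_A$ is $R_0$ or $R_0[[s]]$.

(i) A section that vanishes modulo $\varpi$ is divisible by $\varpi$, so $M/\varpi M\cong I$. By \ref{standard}(a), $M$ is finitely generated. It embeds in the flat $R_A$-module $E_A^x$, so it is torsion-free. Localizing at the prime $\varpi R_A$ shows that it has rank one.

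Let $\sigma=(a,b)$ be a section congruent to $x^m$ modulo $\fm_A$. Then $a$ is a unit of $E_A^x$. So the first projection $M\otimes_{R_A}E^x_A\to E^x_A$ maps $E_A^x\sigma$ isomorphically onto its target. Its kernel is therefore killed by any nonzero element of $R_A$ that kills $M/R_A\sigma$. By flatness, such an element is a nonzerodivisor on $M\otimes E_A^x$. Thus $M\otimes E^x_A\cong E^x_A$.

Likewise $M\otimes E^y_A\cong E^y_A$. Over $E_A$ these two isomorphisms differ by the factor $1+\xi$. So $M$ induces $L_\xi$, and it is invertible along $U_0$ by faithfully flat descent.

Formation of duals commutes with flat base change, so $M^{**}$ also induces $L_\xi$. This gives a map $M^{**}\to M_\xi=M$ that is the identity on $M$. Both modules are torsion-free of rank one, so $M=M^{**}$.

(ii) Let $\fp$ be a prime of $R_A$ that contains $\varpi$ but not $(x,y)$. It lies over a point of the regular scheme $U_0$. By \ref{standard}(d), $R_A/\varpi R_A$ is regular at $\fp$, and hence so is $R_A$. So $M_\fp$ is free, and $I_\fp$ is principal.

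On the other hand, $I$ contains two elements whose images in $R_0$ are $x^m$ and $y^m$. So every prime containing $I$ has height at least two. Consequently $I_\fp$ is the unit ideal.
\end{proof}

By \ref{vanishing}, we can regard $N(X_0)$ as a subspace of $H^1(U_0,\CO)=H_k$.

\begin{sublem}\label{leading}
Let $A=k[[s]]$, with $t$ acting as zero. Let $\xi\in\CG(A)$ satisfy $x^m,y^m\in I(\xi)$ for some $m\ge1$, and $e*\xi=\xi$. If
\[
\xi\equiv s^a\bar\xi\pmod{s^{a+1}}\qquad(a\ge1,\ \bar\xi\in H_k),
\]
then $\bar\xi\in eN(X_0)$.
\end{sublem}

\begin{proof}
Let $Z\to X_0$ be a resolution that is an isomorphism over $U_0$. The scheme $Z\otimes_{R_0}R_0[[s]]$ is regular. By Lemma~\ref{algebraize}(i), the double dual of the inverse image of $M_\xi$ on this scheme is an invertible sheaf $\CL$ that induces $L_\xi$ on $\fU_A$. The restriction $\CL|_Z$ is trivial on $U_0$. After twisting by the inverse image of its dual, we may assume that $\CL|_Z$ is trivial.

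Suppose that $\CL$ is trivial modulo $s^n$, where $1\le n\le a$. Then modulo $s^{n+1}$ it is given by a class $1+s^n\eta$, with $\eta\in H^1(Z,\CO_Z)$. By Lemma~\ref{normalform}, the restriction of $\eta$ to $U_0$ is the coefficient of $s^n$ in $\xi$. If $n<a$ this is zero, so $\eta=0$ by \ref{vanishing}, and $\CL$ is trivial modulo $s^{n+1}$. By induction we reach $n=a$, which gives $\bar\xi\in N(X_0)$.

Finally, reducing the equation $e*\xi=\xi$ modulo $s^{a+1}$ gives $e\bar\xi=\bar\xi$.
\end{proof}
\end{para}

\section{Bounding the number of parameters}\label{count}

Call $V'\in\CC$ an \emph{extension of $V$} if it is a discrete valuation ring in which $t\ne0$. Its residue field may be transcendental over $k$.

\begin{para}
The next lemma is a form of the maximum principle. It says that a nonconstant function on the generic fiber of a formal scheme has a boundary value which it does not take in the interior.

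\begin{sublem}\label{maximum}
Let $D\in\CC$ have residue field $k$, and let $z\in D$. Suppose that no nonzero polynomial over $K$ vanishes at all the values $\theta'(z)$, where $\theta'$ ranges over the maps in $\CC$ from $D$ to extensions of $V$. Then there is a polynomial $h$ over $K$ with the following properties.

\textup{(i)} For each such $\theta'\colon D\to V'$, we have $h(\theta'(z))\in\fm_{V'}$.

\textup{(ii)} There are a two-dimensional regular ring $B\in\CC$ with residue field $k$, an element $\varpi\in\fm_B\setminus\fm_B^2$ with $0\ne t\in\varpi B$, and a map $\theta\colon D\to B$ in $\CC$, such that
\[
h(\theta(z))\in B\setminus\varpi B.
\]
\end{sublem}

\begin{proof}
Let $\fq_j$ be the minimal primes of $D$ that do not contain $t$, and let $B_j$ be the normalization of $D/\fq_j$. Each $B_j$ is a complete local domain, finite over $D$, with residue field $k$. Set $\bar D:=\prod_jB_j$. Every $\theta'$ kills some $\fq_j$. So by hypothesis, the subalgebra $K[z]\subset\bar D[1/t]$ is a polynomial ring.

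Set $C:=K[z]\cap\bar D$. This is a separated $V$-module of infinite rank. By \ref{standard}(a), the $k$-vector space $C/tC$ is infinite-dimensional.

Let $v_1,\dots,v_r$ be the valuations attached to the minimal primes of $t\bar D$, normalized by $v_i(t)=1$. Their finite values lie in $\frac1n\ZZ$ for some $n$. For $\lambda\in\frac1n\ZZ$ set
\[
C_\lambda:=\{f\in K[z]\mid v_i(f)\ge\lambda\text{ for all }i\}.
\]
By normality, $C_0=C$ and $C_1=tC$.

\emph{We claim that for some $i$, some element of $C$ has a residue at $v_i$ which does not lie in $k$.} Suppose not. Let $f,f'\in C_\lambda$, with $v_i(f')=\lambda$. Then $f^n/t^{n\lambda}$ and $f'^{\,n}/t^{n\lambda}$ lie in $C$, so the residue of $(f/f')^n$ at $v_i$ lies in $k$. As $k$ is algebraically closed, so does the residue of $f/f'$. Thus the image of $C_\lambda$ in $\{v_i\ge\lambda\}/\{v_i>\lambda\}$ has dimension at most one. It follows that $\dim_kC_\lambda/C_{\lambda+1/n}\le r$, whence $\dim_kC/tC\le nr$. This contradiction proves the claim.

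Let $h_0(z)\in C$ be as in the claim. For each $j$, choose $c_j\in V$ with the same image as $h_0(z)$ in the residue field of $B_j$. Put
\[
h:=\prod_j(h_0-c_j).
\]
Then $h(z)$ lies in the maximal ideal of every $B_j$, and $v_i(h(z))=0$ for some $i$.

(i) Suppose that $\theta'$ kills $\fq_j$. In $B_j$, the element $h(z)$ belongs to the radical of $\fm_DB_j$. So it satisfies a monic equation whose other coefficients lie in the maximal ideal of $D/\fq_j$. This equation holds in $(D/\fq_j)[1/t]$. Applying $\theta'$ gives (i).

(ii) For some $j$, the ring $B_j$ has a prime that contains $t$ but not $h(z)$. Let $\fp_1$ be maximal among such primes. Let $\fp_2\subset\fp_1$ be maximal among the primes contained in $\fp_1$ that do not contain $t$. By \ref{standard}(b), $\dim B_j/\fp_1=1$ and $\fp_1/\fp_2$ has height one. So $B_j/\fp_2$ is a complete local domain of dimension two.

Take a resolution of its normalization on which the components of the divisor of $t$ are regular. One of these components dominates $\spec B_j/\fp_1$. Let $B$ be the completed local ring of the resolution at a closed point of that component, and let $\varpi$ be a local equation for the component. The inverse image of $\varpi B$ in $B_j$ is $\fp_1$, and (ii) follows.
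\end{proof}
\end{para}

\begin{para}\label{admissible}
Set $g:=\dim_keN(X_0)$. Choose coordinates $z_1,\dots,z_g$, in the sense of \ref{series}, whose restrictions to $eN(X_0)\subset H_k$ form a basis of the dual space. For $c\ge1$ and $A\in\CC$, call $\xi\in\CG(A)$ \emph{$c$-admissible} if
\[
\xi\text{ has rank}\le c,\qquad e*\xi=\xi,\qquad z_1(\xi)=\dots=z_g(\xi)=0.
\]
These are closed conditions. That is, for any $\xi\in\CG(A)$ there is an ideal of $A$ such that a map $\theta\colon A\to A'$ in $\CC$ kills this ideal if and only if $\theta(\xi)$ is $c$-admissible.
\end{para}

\begin{prop}\label{finite}
Let $c\ge1$, and let $z$ be any coordinate. There is a nonzero polynomial over $K$ that vanishes at $z(\xi)$ for every $c$-admissible class $\xi$ over every extension of $V$.
\end{prop}

\begin{proof}
Let $D$ be the quotient of $D_c$ defined by $c$-admissibility, and let $\xi_D$ be the image of $\xi_c$. If $\xi$ is $c$-admissible over an extension $V'$, then $I(\xi)$ has colength at most $c$ by Lemma~\ref{rank}, so it contains $x^c$ and $y^c$. By Proposition~\ref{versal},
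\begin{equation}\label{covers}
\xi=\theta'(\xi_D)\quad\text{for some map }\theta'\colon D\to V'\text{ in }\CC.
\end{equation}

Suppose that the assertion is false. Then Lemma~\ref{maximum} applies to $z(\xi_D)\in D$. Let $h$, $B$, $\varpi$ and $\theta$ be as in that lemma, and put $\xi_B:=\theta(\xi_D)$. This class is $c$-admissible, and $x^c,y^c\in I(\xi_B)$.

Consider the image of $\xi_B$ over $B/\varpi B\cong k[[s]]$. If it were nonzero, then by Lemma~\ref{leading} its leading coefficient would be a nonzero element of $eN(X_0)$ on which $z_1,\dots,z_g$ vanish. This is impossible. So $\xi_B\equiv0\pmod\varpi$.

By Lemma~\ref{algebraize}(ii), $I(\xi_B,\varpi B)$ contains $x^m$ and $y^m$ for some $m$. Apply Proposition~\ref{versal} again, now with $\fb=\varpi B$. It gives $\xi_B=\theta_1(\xi_m)$, where $\theta_1\colon D_m\to B$ sends the maximal ideal into $\varpi B$.

Let $V'$ be the completion of the local ring $B_{\varpi B}$, and let $\iota\colon B\to V'$ be the natural map. Then $V'$ is an extension of $V$. The map $\iota$ is not local, but $\iota\theta_1$ is. So we obtain a class
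\[
\xi':=\iota\theta_1(\xi_m)\in\CG(V'),\qquad\text{with}\quad z(\xi')=\iota(z(\xi_B)).
\]
The ideal of $D_m$ that defines $c$-admissibility is killed by $\theta_1$, hence by $\iota\theta_1$. So $\xi'$ is $c$-admissible.

By \eqref{covers} and Lemma~\ref{maximum}(i), $h(z(\xi'))\in\fm_{V'}$. But $h(z(\xi'))=\iota\big(h(z(\xi_B))\big)$ is a unit of $V'$, by Lemma~\ref{maximum}(ii). This contradiction finishes the proof.
\end{proof}

\section{Realization via a blow-up}\label{realization}

We now prove Theorem~\ref{local}, by constructing line bundles on the scheme $Y$ of Lemma~\ref{parameters}.

\begin{para}\label{restriction}
Let $O_x$ and $O_y$ be the integral closures of $R[y/x]$ and $R[x/y]$. They are the rings of two affine charts covering $Y$. Let $O_{xy}\subset R[1/xy]$ be the ring of the intersection of these charts.

The map $Y\to X$ is an isomorphism over $U:=X\setminus V(x,y)$. As $R/(x,y)$ is finite over $V$, so is $H^1(Y,\CO_Y)$. With $Y_0:=Y\otimes_Vk$, the number
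\[
c_0:=\dim_kH^1(Y_0,\CO)=\dim_kH^1(Y,\CO_Y)\otimes_Vk
\]
is therefore finite.

Restriction to $\fU_V$ gives a map
\[
\rho\colon N(X_K)=H^1(Y,\CO_Y)\otimes_VK\to H_V\otimes_VK,
\]
which takes the class of $\gamma\in O_{xy}$ to $[\gamma]^{--}$.

The map $\rho$ is injective. Indeed, $N(X_K)\to H^1(U,\CO_U)\otimes_VK$ is injective by \ref{vanishing}, and $H^1(U,\CO_U)$ is the submodule of finite sums in $H_V$.

It is also $G$-equivariant. To see this, consider all proper birational maps $Y'\to X$, with $Y'$ normal, that are isomorphisms over a neighborhood of $U_0$ and satisfy $H^1(Y',\CO)\otimes_VK=N(X_K)$. Each defines a restriction map as above. Any two are dominated by a third, so they all define the same map $\rho$. The group $G$ permutes these $Y'$, whence the assertion.
\end{para}

\begin{para}\label{family}
Set $P:=\dim_KeN(X_K)$. Choose $\gamma_1,\dots,\gamma_P\in O_{xy}$ whose classes form a basis of $eN(X_K)$. Put
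\[
A:=V[[w_1,\dots,w_P]],\qquad\fw:=(w_1,\dots,w_P).
\]
Let $\lambda\in\CG(A)$ be the class with transition function $1+\sum_j w_j\gamma_j$, and set $\xi:=e*\lambda$. Then $e*\xi=\xi$. By \ref{restriction} and the last paragraph of \ref{series},
\begin{equation}\label{linear}
\xi\equiv\sum_jw_j\,[\gamma_j]^{--}\pmod{\fw^2}.
\end{equation}

\begin{sublem}\label{bounded}
There is a $c\ge1$ such that $\theta(\xi)$ has rank $\le c$ for every map $\theta\colon A\to V'$ in $\CC$ to a finite extension of $V$.
\end{sublem}

\begin{proof}
Let $\varpi$ be a uniformizer of $V'$. Denote by $\hat O_x$, $\hat O_y$ and $\hat O_{xy}$ the $\varpi$-adic completions of the three rings of \ref{restriction}, after tensoring with $V'$. For any $u\in1+\varpi\hat O_{xy}$, consider the map
\[
\delta\colon\hat O_x\oplus\hat O_y\to\hat O_{xy},\qquad\delta(a,b):=a-ub.
\]
Its source and target are complete and torsion-free. Its reduction modulo $\varpi$ is the \v Cech complex of $\CO_{Y_0}$. By successive approximation, the cokernel $W$ of $\delta$ is generated over $V'$ by $c_0$ elements. So the kernel $W[\varpi]$ of $\varpi$ on $W$ has dimension at most $c_0$. The snake lemma gives an exact sequence
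\[
\ker\delta\to H^0(Y_0,\CO)\to W[\varpi].
\]

Elements of $\ker\delta$ restrict to sections of the sheaf on $\fU_{V'}$ with transition function $u$. If $\mu\in\CG(V')$ is the class of that sheaf, it follows that $I(\mu)\subset R_0$ has colength at most $c_0$. Hence $I(\mu)\supset\fm_R^{c_0}R_0$.

This applies to $\theta(\lambda)$, and in residue characteristic $p$ to all its $\ZZ_p$-powers. The class $\theta(\xi)$ is a product of $G$-translates of $|G|$ such classes. Multiplying sections, we get
\[
I(\theta(\xi))\supset\fm_R^{c_0|G|}R_0.
\]
The assertion now follows from Lemma~\ref{rank}.
\end{proof}
\end{para}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $P>g$. By \eqref{linear}, all coordinates of $\xi$ lie in the prime $\fw$, which has height $P$. By Krull's principal ideal theorem, there is a prime $\fq\subsetneq\fw$ containing $z_1(\xi),\dots,z_g(\xi)$.

The elements $[\gamma_j]^{--}$ are linearly independent over $K$. So by \eqref{linear}, the coordinates of $\xi$ generate $\fw A_\fw$. Hence some coordinate $z(\xi)$ lies in $\fw\setminus\fq$. Its image in the domain $A':=(A/\fq)[1/t]$ is neither zero nor a unit. It is therefore transcendental over $K$.

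By \ref{standard}(b), each maximal ideal of $A'$ arises from a map $\theta\colon A/\fq\to V'$ in $\CC$, with $V'$ a finite extension of $V$. For $c$ as in Lemma~\ref{bounded}, every such $\theta(\xi)$ is $c$-admissible. By Proposition~\ref{finite}, there is a nonzero polynomial $F$ over $K$ such that $F(z(\xi))$ lies in all maximal ideals of $A'$. As $A'$ is a Jacobson domain, $F(z(\xi))=0$ in $A'$. This contradicts transcendence. So $P\le g$.
\end{proof}

\section{Families over a noetherian base}\label{families}

\begin{para}
Let $f\colon X\to S$ now be a flat, finite-type map of noetherian schemes whose geometric fibers are normal and of pure dimension two. The locus $\Sigma\subset X$ where $f$ is not smooth is closed, and quasi-finite over $S$.

For $x\in\Sigma$, let $p_g(x)$ be the geometric genus of the geometric fiber at a point over $x$. It does not depend on the choice of the algebraically closed field or of that point. For $x\notin\Sigma$, set $p_g(x):=0$. For $s\in S$, let $P_g(s)$ be the sum of the geometric genera of all singular points of the geometric fiber over $s$.
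\end{para}

\begin{thm}\label{global}
The function $p_g$ is upper semicontinuous on $X$. If $\Sigma$ is finite over $S$, for instance if $f$ is proper, then $P_g$ is upper semicontinuous on $S$.
\end{thm}

\begin{proof}
It suffices to show that these functions are constructible, and that they do not decrease under specialization.

For constructibility, noetherian induction lets us assume $S$ integral and replace it by a dense open subset. The singular points of the geometric generic fiber, and a resolution of that fiber, are defined over a finite extension of the function field of $S$. After shrinking $S$ and making a finite surjective base change, we may therefore assume the following. The set $\Sigma$ is a disjoint union of sections. There is a proper map $\pi\colon Z\to X$, with fibers of dimension at most one, which is an isomorphism outside $\Sigma$. The scheme $Z$ is smooth over $S$, and $R^1\pi_*\CO_Z$ is flat over $S$.

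Then $\pi$ resolves every geometric fiber. The formation of $R^1\pi_*\CO_Z$ commutes with base change, since it is the highest direct image. So $p_g$ is constant along each section, and constructibility follows.

Any specialization, in $\Sigma$ or in $S$, is realized by a complete discrete valuation ring $V$ with algebraically closed residue field. So we may assume that $S=\spec V$. After a finite extension of $K$, the singular points of the geometric generic fiber are $K$-rational, and $X_K$ has a resolution that is smooth over $K$.

Let $x$ be a closed point of the special fiber, and let $x_1,\dots,x_n$ be the singular points of $X_K$ that specialize to $x$. The completion $R$ of $\CO_{X,x}$ is as in \ref{data}. By \ref{standard}(d), the resolution of $X_K$ pulls back to a resolution of $\spec R[1/t]$. If $\fp_i\subset\CO_{X,x}$ is the prime of $x_i$, then each $\CO_{X,x}/\fp_i^m$ is finite over $V$, and so is unchanged by completion. Flat base change and Theorem~\ref{local} now give
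\[
p_g(x_1)+\dots+p_g(x_n)=\dim_KN(\spec R[1/t])\le p_g(x).
\]
This proves the first assertion. If $\Sigma$ is finite over $V$, then every singular point of $X_K$ specializes to exactly one point of the special fiber. Summing over $x$ gives the second assertion.
\end{proof}

\begin{subcor}
Suppose that $f$ is proper. For $s\in S$, let $Z_s$ be a resolution of the geometric fiber over $s$. Then $s\mapsto\chi(Z_s,\CO_{Z_s})$ is lower semicontinuous.
\end{subcor}

\begin{proof}
By the Leray spectral sequence, $\chi(Z_s,\CO_{Z_s})=\chi(X_s,\CO_{X_s})-P_g(s)$. The first term on the right is locally constant.
\end{proof}

\section{Example: Cyclic covers of the plane}\label{example}

In this section we apply Theorem~\ref{local} to multiplier ideals of plane curves, and show that the idempotent $e$ cannot be taken in $V[G]$ in place of $\ZZ_p[G]$.

\begin{para}\label{covers2}
Let $V$ be as in \ref{data}, with residue characteristic $p>0$. Let $F\in V[[u,v]]$ be a nonunit whose image in $k[[u,v]]$ is nonzero and reduced. Let $T$ be either of the regular rings $k[[u,v]]$ and $V[[u,v]][1/t]$, and let $\pi\colon W\to\spec T$ be an embedded resolution of the curve $F=0$. For rational $\alpha$ with $0<\alpha<1$, the divisor $\Delta_\alpha:=\lfloor\alpha\,\pi^*\!\operatorname{div}F\rfloor$ is effective and exceptional. The multiplier ideal is
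\[
\CJ(F^\alpha):=H^0\big(W,\CO_W(K_{W/T}-\Delta_\alpha)\big)\subset T.
\]
Denote its codimension by $\delta_0(\alpha)$ in the first case, taken over $k$, and by $\delta_K(\alpha)$ in the second, taken over $K$.
\end{para}

\begin{prop}\label{orbits}
Let $n$ be prime to $p$, and let $\Omega\subset\{1,\dots,n-1\}$ be stable under multiplication by $p$ modulo $n$. Then
\[
\sum_{j\in\Omega}\delta_K(j/n)\le\sum_{j\in\Omega}\delta_0(j/n).
\]
\end{prop}

\begin{proof}
The ring $R:=V[[u,v,w]]/(w^n-F)$ is as in \ref{data}. The group $G$ of $n$-th roots of unity acts on it by scaling $w$. Consider the sum $e$ of the projectors for the characters $\zeta\mapsto\zeta^j$ with $j\in\Omega$, formed over the Witt vectors of $k$. It is fixed by Frobenius, so it lies in $\ZZ_p[G]$. By Theorem~\ref{local}, it suffices to show that on either fiber the $j$-th eigenspace of $N$ has the same dimension as $T/\CJ(F^{j/n})$.

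Let $W'\to W$ be the normalized cyclic cover obtained by extracting an $n$-th root of $F$. It has only tame cyclic quotient singularities, which are rational. So $H^1(W',\CO_{W'})=N$. The $j$-th eigensheaf of the direct image of $\CO_{W'}$ is $\CO_W(\Delta)w^j$, where $\Delta:=\Delta_{j/n}$; see \cite[\S3]{EV}.

Since $H^0(W,\CO_W(\Delta))=T$, Grothendieck duality for $\pi$ gives an exact sequence
\[
0\to T/\CJ(F^{j/n})\to\ext^2_T\big(H^1(W,\CO_W(\Delta)),T\big)\to H^1\big(W,\omega_W(-\Delta)\big).
\]
The last group is a direct summand of $H^1(W',\omega_{W'})$, which vanishes by \ref{vanishing}. The functor $\ext^2_T(-,T)$ preserves the dimension of modules of finite length, and the result follows.
\end{proof}

\begin{para}\label{fano}
We use the arrangement of all $\FF_p$-rational lines in the projective plane. Its blow-up was studied by Langer \cite{La}, and Cascini and Tanaka \cite{CT} showed that it violates Kawamata--Viehweg vanishing. There are $d:=p^2+p+1$ such lines. Their intersection points are the $d$ rational points of the plane, each of which lies on $p+1$ of the lines.

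Choose homogeneous coordinates $u,v,t$ over $k$ so that the line $t=0$ contains none of these points. Let $F(u,v,t)$ be the product of the equations of the $d$ lines, and take $V=k[[t]]$. On the special fiber, the curve $F=0$ has an ordinary $d$-fold point. On the generic fiber, it has $d$ ordinary $(p+1)$-fold points, all rational over $K$.

An ordinary $m$-fold point is resolved by one blow-up. So it contributes $\binom{\lfloor\alpha m\rfloor}2$ to the codimension of $\CJ(F^\alpha)$. Take $n=p+1$ and $\Omega=\{1,p\}$. Since $\lfloor d/n\rfloor=p$ and $\lfloor pd/n\rfloor=p^2$, we find
\begin{align*}
\delta_0(1/n)&=\binom p2,&\delta_K(1/n)&=0,\\
\delta_0(p/n)&=\binom{p^2}2,&\delta_K(p/n)&=d\binom p2=\binom{p^2}2+\binom p2.
\end{align*}
Thus in the family $w^{p+1}=F$, one eigenspace of $N(X_K)$ is larger by $\binom p2$ than the corresponding eigenspace of $N(X_0)$. Over its Frobenius orbit, the inequality of Proposition~\ref{orbits} is an equality.

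For $p=2$, a singularity of genus $7$ breaks up into seven simple elliptic singularities. The two eigenspaces have dimensions $6$ and $1$ on the special fiber, and $7$ and $0$ on the generic fiber.
\end{para}

\end{document}
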